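\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\cc}{\mathbf c}
\newcommand{\rr}{\mathbf r}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Real critical points of semidefinite programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algebraic degree $\delta(m,n,r)$ of semidefinite programming is the number of complex critical points of rank $r$ of a generic program with $m$ variables and matrices of size $n$. Brandt, Bruce, Brysiewicz, Krone and Robeva asked how many of these points are real.

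We translate this question into one about loops in symmetric tilings of a square. For suitably stretched programs we prove a correspondence theorem: a tiling with $\ell$ loops accounts for $2^\ell$ critical points, and a product of signs along each loop decides whether they are real. This gives a positive combinatorial formula for $\delta(m,n,r)$, and a lower bound on the maximal number of real critical points for all $m$, $n$ and $r$. For large $n$, the largest real count is at least the largest complex count raised to the power $0.89$. Whether all critical points can be real remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The optimal solution of a generic semidefinite program is an algebraic function of the data. Nie, Ranestad and Sturmfels \cite{NRS} identified its degree with a polar degree of a variety of symmetric matrices of bounded rank. Graf von Bothmer and Ranestad \cite{BR} found a general formula for it, and Manivel, Micha{\l}ek, Monin, Seynnaeve and Vodi\v{c}ka \cite{MMMSV} studied it through complete quadrics. These works use complex intersection theory and give no information on real solutions. The question of how many critical points are real was raised by Brandt, Bruce, Brysiewicz, Krone and Robeva \cite[Section 5]{BBBKR}. It is an instance of Fulton's question on real solutions of enumerative problems \cite{Ful}.

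We first state the problem precisely. Put $N=\binom{n+1}{2}$. Let $L$ be an $m$-dimensional linear space of symmetric $n\times n$ matrices, let $L^\perp$ be its orthogonal for the form $\operatorname{tr}(XY)$, and let $X_0,Y_0$ be symmetric matrices. A \emph{critical point} of the corresponding program is a complex solution of
$$X\in X_0+L,\qquad Y\in Y_0+L^\perp,\qquad XY=0,$$
and its \emph{rank} is the rank of $X$. For generic data, the number of critical points of rank $r$ is a constant $\delta(m,n,r)$. It vanishes unless Pataki's inequalities
\begin{equation}\label{pataki}
\binom{n-r+1}{2}\le m\le N-\binom{r+1}{2}
\end{equation}
hold, see \cite{NRS}. We denote by $R(m,n,r)$ the maximal number of real critical points of rank $r$ of a generic real program. Exchanging $X$ and $Y$ shows that $\delta$ and $R$ are invariant under $(m,r)\mapsto(N-m,n-r)$.

\begin{exa}\label{ex:values}
For $m=1,2,3$ we have $\delta(m,3,2)=3,6,4$, and for $m=3,4,5$ we have $\delta(m,3,1)=4,6,3$.
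\end{exa}

\begin{exa}
At either end of the range \eqref{pataki}, the problem reduces to cutting a determinantal variety with a generic linear space. All solutions can then be real, as one sees from the squarefree initial ideals of \cite{Con}. The ten nodes of a quartic symmetroid are of this kind, and their real configurations are described in \cite{ORSV}.
\end{exa}

Inside the range \eqref{pataki}, the conditions on $X$ and on $Y$ both matter. They cannot be degenerated independently, since $L$ determines $L^\perp$. We know of no earlier general lower bound on $R(m,n,r)$ in this range.

Our first contribution is the Correspondence Theorem \ref{corres}. It locates all critical points of a family of stretched programs, and says exactly which of them are real. In particular it gives the formula
\begin{equation}\label{formula}
\delta(m,n,r)=\sum_S 2^{\ell(S)},
\end{equation}
where $S$ runs over the admissible tilings of size $m$ and rank $r$ defined in Section \ref{sec:tilings}, and $\ell(S)$ counts loops. Our second contribution is the following consequence. We write $M(m,n,r)$ for the number of terms in \eqref{formula}, and $R_n$, $\delta_n$ for the maxima of $R(m,n,r)$, $\delta(m,n,r)$ over $m$ and $r$.

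\begin{thm}\label{main}
Suppose that \eqref{pataki} holds, and let $k$ be the distance from $m$ to the nearer end of that range. Then
$$R(m,n,r)\ge M(m,n,r)\qquad\text{and}\qquad R(m,n,r)\ge 2^{-k}\,\delta(m,n,r).$$
Moreover
$$\left(\tfrac32\right)^{n^2/2-o(n^2)}\le R_n\le\delta_n\le\left(\tfrac\pi2\right)^{n^2/2+o(n^2)},$$
so that $R_n\ge\delta_n^{\,0.89}$ for $n$ large enough.
\end{thm}

This falls short of deciding whether $R(m,n,r)=\delta(m,n,r)$ always holds. Example \ref{ex:obstruction} shows that stretched programs alone cannot prove this equality.

Several ingredients come from earlier work. Producing real solutions by one degeneration at a time is Sottile's method \cite{Sot}. Knutson and Zinn-Justin \cite{KZ1,KZ2} degenerate conormal and related varieties by scaling dual coordinates with opposite weights, and relate them to lattice models. In particular \cite{KZ1} connects conormal varieties in Grassmannians with a loop model. The description of triangular matrices of square zero by arc diagrams is due to Melnikov \cite{Mel}, and its connection with loop models in the classical types appears in \cite{DZ}. What we add is a local analysis of each step for symmetric matrices, precise enough to follow every solution together with its signs.

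The paper is organized as follows. Tilings are defined in Section \ref{sec:tilings}, and the Correspondence Theorem is stated in Section \ref{sec:corres}. Section \ref{sec:regular} contains the local lemmas, and Section \ref{sec:proof} the proof. Theorem \ref{main} is deduced in Section \ref{sec:real}, using facts about the six-vertex model recalled in Appendix \ref{app}.

\section{Tilings and loops}\label{sec:tilings}

\subsection{Admissible tilings}
Divide a square into $n\times n$ unit squares, indexed as the entries of a matrix. A \emph{cell} is a unit square $(i,j)$ with $i\ge j$. We order cells row by row:
$$(1,1),\ (2,1),\ (2,2),\ (3,1),\ (3,2),\ (3,3),\ \dots$$
A \emph{shape} $D$ is an initial segment of this list. Together with its mirror image in the main diagonal, it forms a Young diagram. The \emph{path} of $D$ is the lattice path with $2n$ steps which runs from the lower left corner of the big square to its upper right corner along the border of this diagram.

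\begin{defi}
A \emph{tiling} of $D$ is a subset $S\subset D$, and its \emph{size} is $|S|$. Cells of $S$ are \emph{black}, and the other cells of $D$ are \emph{white}. In a black cell we draw two disjoint arcs, joining the left side to the top side and the bottom side to the right side. In a white cell we join the left side to the bottom side and the top side to the right side. We complete the picture by reflection in the diagonal.
\end{defi}

The arcs form disjoint curves. Closed curves are called \emph{loops}, and the others \emph{strands}. The ends of a strand lie on the path, or on the left or top side of the square. A step of the path lying on one of these two sides is regarded as joined to that side by a strand of length zero.

A curve which crosses the diagonal is symmetric. It crosses once if it is a strand, and twice if it is a loop. We denote by $\ell(S)$ the number of loops up to reflection.

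\begin{defi}
A tiling of the full shape is \emph{admissible} if no strand has both ends on the same side of the square. Its \emph{rank} is the number of strands joining the left side to the bottom side.
\end{defi}

\begin{exa}\label{ex:cubic}
For $n=3$ there are three admissible tilings of size $2$ and rank $2$. Each consists of two diagonal cells and has one loop, which crosses the diagonal in these two cells. So \eqref{formula} gives $\delta(2,3,2)=6$, the class of a smooth plane cubic.
\end{exa}

\subsection{Signs}
Suppose that each cell $e\in D$ carries a sign $s_e=\pm1$, and give the same sign to its mirror image.

\begin{defi}
A loop is \emph{positive} if the product, over all its arcs, of the signs of the squares containing them is $+1$.
\end{defi}

We also need signs for strands. An arc in the cell $e$ has \emph{weight} $-s_e$ if it meets the left side of $e$, and $s_e$ otherwise. The weight of a curve lying below the diagonal is the product of the weights of its arcs. The weight of a symmetric strand is the weight of the arc by which it crosses the diagonal.

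\begin{lemma}\label{weights}
A loop lying below the diagonal is positive if and only if its weight is $+1$. A symmetric loop is positive if and only if its two arcs crossing the diagonal have opposite weights.
\end{lemma}
\begin{proof}
In the first case, the arcs which meet a left side correspond to the horizontal moves of the loop from one cell to the next. A closed curve makes an even number of such moves.

In the second case, the arcs which do not cross the diagonal come in mirror pairs. So the loop is positive if and only if the two crossing arcs lie in cells of the same sign. Along the diagonal, crossing arcs alternate between the types left--top and bottom--right. The crossings between those of our loop belong to loops inside it, hence their number is even. Thus exactly one of our two arcs meets a left side.
\end{proof}

\section{Correspondence}\label{sec:corres}

Let $D$ be a shape. We identify $\CC^D$ with the space of symmetric matrices supported on $D$ and its mirror image, and we write $x_e,y_e$ for the entries of $X,Y$. A \emph{program of dimension $m$} on $D$ is a pair of affine subspaces $\A=X_0+L$ and $\A^*=Y_0+L^\perp$ of $\CC^D$ with $\dim L=m$.

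\begin{defi}
The program is \emph{nondegenerate} if for every $S\subset D$ of size $m$ there is a unique point of $\A\times\A^*$ with
$$x_e=0\ \ (e\in S),\qquad y_e=0\ \ (e\notin S),$$
and all other coordinates of this point are nonzero. This point is the \emph{vertex} of $S$. If the program is real, we equip the tiling $S$ with the signs $s_e=\operatorname{sign}y_e$ for $e\in S$ and $s_e=\operatorname{sign}x_e$ for $e\notin S$, read at its vertex.
\end{defi}

A generic program is nondegenerate. Given $\tau\in\RR_{>0}^D$, the \emph{stretched program} $(\A_\tau,\A^*_\tau)$ is the image of $(\A,\A^*)$ under the maps $(x_e,y_e)\mapsto(x_e/\tau_e,\tau_ey_e)$. A property holds \emph{for hierarchical $\tau$} if it holds whenever each $\tau_e$ is small enough, in terms of the values of $\tau$ on the cells preceding $e$.

\begin{thm}[Correspondence Theorem]\label{corres}
Fix a nondegenerate real program of dimension $m$ on the full shape. For hierarchical $\tau$, the critical points of the stretched program fall into groups indexed by the admissible tilings $S$ of size $m$. The group of $S$ consists of $2^{\ell(S)}$ points, whose rank is the rank of $S$. They are all real if every loop of $S$ is positive, and none is real otherwise.

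The number of critical points of each rank is unchanged by a small perturbation of the stretched program, and so is the number of real ones if the perturbation is real. In particular \eqref{formula} holds.
\end{thm}

The proof, given in Section \ref{sec:proof}, adds one cell at a time. We therefore need an analogue of the equation $XY=0$ for every shape.

\section{Regular pairs}\label{sec:regular}

\subsection{An operator of square zero}
Let $V=\CC^n\oplus\CC^n$, with bases $\cc_1,\dots,\cc_n$ and $\rr_1,\dots,\rr_n$ of the two summands, and with the symplectic form $\omega((u,v),(u',v'))=u\cdot v'-v\cdot u'$. Put
$$E=E_{\rm left}\oplus V\oplus E_{\rm top},$$
where $E_{\rm left}$ and $E_{\rm top}$ are isotropic copies of $\CC^n$, orthogonal to $V$, with $\omega(w,u)=w\cdot u$ for $w\in E_{\rm left}$ and $u\in E_{\rm top}$.

For symmetric matrices $X,Y$, set $\iota(u)=(u,Xu)$ and $\pi(u,v)=v-Xu$. Let $d(X,Y)$ be the endomorphism of $E$ whose nonzero blocks are
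$$\iota:E_{\rm top}\to V,\qquad \iota Y\pi:V\to V,\qquad \pi:V\to E_{\rm left}.$$
It lies in $\mathfrak{sp}(E)$, and its square is zero since $\pi\iota=0$.

Label the steps of the path of $D$: the vertical step in row $i$ by $\rr_i$, and the horizontal step in column $j$ by $\cc_j$. The \emph{flag of $D$} starts with $E_{\rm left}$, adds these $2n$ vectors one by one in the order of the path, and finally adds $E_{\rm top}$. Let $P\subset\operatorname{Sp}(E)$ be its stabilizer and $\p$ its Lie algebra. Let $\n\subset\p$ consist of the elements which \emph{lower} the flag, that is, map each member into the previous one. We define
$$\M_D=\{(X,Y)\in\CC^D\times\CC^D\ |\ d(X,Y)\in\n\}.$$
This set is invariant under scaling $X$ and $Y$ separately.

Note that $\cc_j$ precedes $\rr_i$ exactly when $(i,j)$ lies in the Young diagram. Hence $d(X,Y)\in\n$ forces $Y\in\CC^D$. Conjugation by $(u,v)\mapsto(u,v+X''u)$ sends $d(X,Y)$ to $d(X+X'',Y)$, and this map lies in $P$ if $X''$ vanishes on $D$. So the entries of $X$ outside $D$ do not affect the condition $d(X,Y)\in\n$.

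Let $Z=\{d\in\n\ |\ d^2=0\}$, and consider the open subset of $Z$ where the block $E_{\rm top}\to V$ is an isomorphism onto the graph of a matrix. An element of this subset is obtained in a unique way from some $d(X,Y)$ by a change of basis of $E_{\rm top}$, the dual change of basis of $E_{\rm left}$, and the addition of a symmetric block $E_{\rm top}\to E_{\rm left}$. Indeed, $d^2=0$ says that the graph is Lagrangian and is killed by the block $V\to V$. Thus
\begin{equation}\label{product}
\text{this open subset of $Z$ is the product of $\M_D$ and a smooth variety.}
\end{equation}

\subsection{Normal bases}
The ends of strands lie on $4n$ unit edges: those of the left side, those of the path, and those of the top side. We write $a\prec b$ if the edge $a$ comes strictly before $b$ in the flag, all edges of the left side being tied, and likewise those of the top side. The mirror image of $a$ is denoted by $a'$.

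\begin{defi}
Let $S$ be a tiling of $D$ in which no strand has both ends on the left side. A point of $\M_D$ is \emph{regular of type $S$} if there is a basis $(v_a)$ of $E$, adapted to the flag, such that
\begin{itemize}
\item $\omega(v_a,v_{a'})=1$ for $a$ below the diagonal, and $\omega(v_a,v_b)=0$ for $b\ne a'$;
\item for each strand with ends $a\prec b$ we have $dv_a=0$ and $dv_b=Av_a$, with a nonzero \emph{coefficient} $A$.
\end{itemize}
Such a basis is called \emph{normal}. Given signs on $D$, a real point is \emph{well signed} if it has a real normal basis with the following two properties.
\begin{itemize}
\item For each step $a$ of the path below the diagonal, $v_a$ is a positive multiple of the label of $a$, modulo earlier vectors.
\item For each strand with both ends on the path which is symmetric or lies below the diagonal, the sign of the coefficient is the weight of the strand.
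\end{itemize}
\end{defi}

\begin{lemma}\label{rigid}
Let $d_0=d(X,Y)$ for a regular point $(X,Y)$. Every $\xi\in\n$ with $\xi d_0+d_0\xi=0$ lies in $[\p,d_0]$. Consequently $\M_D$ is smooth at this point, and all nearby points of $\M_D$ are regular of the same type. Real points near a well signed point are well signed.
\end{lemma}
\begin{proof}
It is enough to write $\xi=[\zeta,d_0]$ with $\zeta\in\mathfrak{gl}(E)$ preserving the flag, since we may then project $\zeta$ to $\mathfrak{sp}(E)$. For this we rescale the basis so that all coefficients are $1$.

Take two strands, possibly equal, with ends $a\prec b$ and $f\prec g$. The component of $\xi$ from $\langle v_f,v_g\rangle$ to $\langle v_a,v_b\rangle$ is a combination of
$$\xi_1:v_g\mapsto v_a,\qquad\qquad \xi_2:v_f\mapsto v_a,\ \ v_g\mapsto-v_b.$$
Up to sign, $\xi_1$ is the commutator of $d_0$ with $v_f\mapsto v_a$, and also with $v_g\mapsto v_b$. If $\xi_1$ lowers the flag and neither of these maps preserves it, then $f\prec a\prec g\prec b$. Up to sign, $\xi_2$ is the commutator of $d_0$ with $v_f\mapsto v_b$. If $\xi_2$ lowers the flag and this map does not preserve it, then $a\prec f\prec b\prec g$. Both cases are impossible, because strands do not cross.

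So the Zariski tangent space of $Z$ at $d_0$ equals the tangent space of the orbit $P\cdot d_0$, and $Z$ coincides with this orbit near $d_0$. The remaining statements follow from \eqref{product}.
\end{proof}

\subsection{Adding a cell}
Let $e=(i,j)$ be the last cell of $D$, and put $D'=D\setminus\{e\}$. In the rest of this section, $P$, $\p$, $\n$ and $Z$ refer to $D'$. Let $p$ and $q$ be the left and top sides of $e$. They are consecutive steps of the path of $D'$, labeled $\rr_i$ and $\cc_j$. Passing to $D$ exchanges these two labels, and also their mirror images.

Let $\tilde\n\subset\mathfrak{sp}(E)$ be the space obtained from $\n$ by allowing a traceless diagonal block
$$\begin{pmatrix}-h&k\\ y&h\end{pmatrix}$$
on $(\rr_i,\cc_j)$, together with its mirror image. Put
$$\tilde Z=\{d\in\tilde\n\ |\ d^2=0\},\qquad
\tilde\M=\{(X',Y)\in\CC^{D'}\times\CC^D\ |\ d(X',Y)\in\tilde\n\}.$$
On $\tilde\M$ we have $y=y_e$ and
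\begin{equation}\label{nilp}
h^2+ky=0,
\end{equation}
so the locus $y=0$ is $\M_{D'}$. The product decomposition \eqref{product} holds for $\tilde Z$ and $\tilde\M$, for the same reason.

Take $(X,Y)\in\CC^D\times\CC^D$, put $x=x_e$, and let $X'$ be $X$ with the entry $e$ set to zero. Conjugating $d(X,Y)$ to $d(X',Y)$, we see that $(X,Y)\in\M_D$ if and only if
\begin{equation}\label{block}
(X',Y)\in\tilde\M,\qquad h=xy,\qquad k=-x^2y.
\end{equation}
In particular, the points with $y\neq0$ of $\M_D$ and of $\tilde\M$ correspond to each other through $x=h/y$.

Fix a regular point $z\in\M_{D'}$ of type $S'$. The next two lemmas describe the points of $\M_D$ which tend to $z$. The first corresponds to coloring $e$ white.

\begin{lemma}\label{white}
There is a manifold $\mathcal W$ of triples $(X',Y,u)$ near $(z,0)$ on which $u$ is a submersion, with the following properties. The fiber $u=0$ is $\M_{D'}$. For $u\ne0$, the fiber consists of all points of $\M_D$ with $x=1/u$ and $(X',Y)$ near $z$. These points are regular of type $S'\subset D$. If $z$ is well signed, the real ones are well signed for $s_e=\operatorname{sign}x$.
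\end{lemma}
\begin{proof}
Let $g_u$ be the symplectic map which sends $\rr_i$ to $\rr_i-u\cc_j$ and $\rr_j$ to $\rr_j-u\cc_i$, and fixes the other basis vectors. For $u=1/x$, condition \eqref{block} says that $g_u^{-1}d(X',Y)g_u\in Z$. We define $\mathcal W$ by this condition.

For small $u$, conjugation by $g_u$ acts on pairs of symmetric matrices near $z$. The pairs $(X,Y)$ with $d(X,Y)\in Z$ form a manifold by Lemma \ref{rigid}. This manifold is transverse to $\{X\in\CC^{D'}\}$, since the entries of $X$ outside $D'$ are free. Hence $\mathcal W$ is a manifold and $u$ is a submersion.

Apply to a normal basis of $g_u^{-1}d(X',Y)g_u$ first $g_u$, and then the map conjugating $d(X',Y)$ to $d(X,Y)$. The result is a normal basis of $d(X,Y)$ for $D$. The composite map sends $\rr_i$ to $-u\cc_j$ and $\cc_j$ to $x\rr_i+\cc_j$. To restore positivity we multiply $v_p$ by $-s_e$ and, if $i>j$, we multiply $v_q$ by $s_e$. The mirror vectors are rescaled accordingly. These factors are the weights of the white arcs through $p$ and $q$. The coefficients of symmetric strands do not change sign.
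\end{proof}

When $e$ is colored black, we distinguish four cases according to the strands of $S'$ ending at $p$ and $q$.
\begin{enumerate}
\item[(a)] Both go to the left side.
\item[(b)] A strand joins $p$ to $q$.
\item[(c)] We have $i>j$, and both strands are symmetric.
\item[(d)] None of the above.
\end{enumerate}
In cases (b) and (c), the tiling $S'\cup\{e\}$ has one new loop up to reflection. In cases (a) and (d) it has none. Below, a \emph{branch} is a smooth component of the germ of $\tilde\M$ at $z$ which contains $\M_{D'}$ as a hypersurface.

\begin{lemma}\label{black}
Near $z$, the set $\tilde\M$ is as follows.
\begin{enumerate}
\item[(a)] It equals $\M_{D'}$.
\item[(b)] It is one branch, on which $h$ is a local equation of $\M_{D'}$, $k\ne0$, and $y=-h^2/k$.
\item[(c)] It is the union of two branches meeting along $\M_{D'}$. On each, $y$ is a local equation of $\M_{D'}$.
\item[(d)] It is one branch, on which $y$ is a local equation of $\M_{D'}$.
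\end{enumerate}
Its points with $y\ne0$ are regular points of $\M_D$ of type $S'\cup\{e\}$.

Suppose that $z$ is well signed, and fix a sign $s_e$. Then the real points with $\operatorname{sign}y=s_e$ are well signed. In case (b), we have $-k(z)s_e>0$ if and only if the new loop is positive. In case (c), the two branches are real if the new loop is positive, and are complex conjugate otherwise.
\end{lemma}
\begin{proof}
\emph{A slice.} Write $d_0=d(z)$ in a normal basis. Matrices in $[\p,d_0]$ are supported on the \emph{hooks}. These are the positions $(a,c)$ with $c\succeq b$ and $(c,b)$ with $c\preceq a$, where $a\prec b$ are the ends of a strand. Choose a complement $W$ of $[\p,d_0]$ in $\tilde\n$ which contains all elements of $\tilde\n$ vanishing on the hooks, and which is real if $d_0$ is. By the inverse function theorem, conjugation by $P$ identifies the germ of $\tilde Z$ with the product of a smooth germ and
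$$\Sigma=(d_0+W)\cap\tilde Z.$$

On $\Sigma$ we read $h,k,y$ in the basis $(v_p,v_q)$ if $i>j$, and in the basis $(v_p,-v_q)$ if $i=j$. The changes of basis involved are triangular, with positive diagonal in the well signed case. They multiply $y$ by a unit, positive in that case, and add a multiple of $y$ to $h$. So it suffices to describe $\Sigma$.

A tangent vector $\xi$ to $\Sigma$ satisfies $\xi d_0+d_0\xi=0$. By Lemma \ref{rigid} it is determined by its components $h$ and $y$. The entry of this equation at the two ends $a,b$ of a strand gives $\xi_{aa}+\xi_{bb}=0$. In cases (a) and (d), at least one of $p,q$ is joined to an edge outside the diagonal blocks, so $h(\xi)=0$.

\emph{Case (a).} Let $b$ be the other end of the strand through $q$. The entry $(b,p)$ of the equation gives $y(\xi)=0$, since $\xi$ vanishes on $E_{\rm left}$. Hence $\Sigma$ is a point.

\smallskip
In the other cases we exhibit curves in $\Sigma$. They differ from $d_0$ only outside the hooks. Let $U$ be the span of the vectors $v_a$ with $a$ below the diagonal. An element of $\mathfrak{sp}(E)$ preserving $U$ is given by its restriction $\nu$ to $U$ and by a tensor $\beta\in\operatorname{Sym}^2U$. Its square is zero if and only if $\nu^2=0$ and the matrix $\nu\beta$ is symmetric. For $d_0$, the strands below the diagonal give $\nu$, and a symmetric strand with end $a$ and coefficient $B$ gives a term $Bv_a^2$ of $\beta$. Conjugation by a symplectic map which is the identity on $U$ changes $\beta$ by $\nu\theta+\theta\nu^T$, where $\theta\in\operatorname{Sym}^2U$ is arbitrary. We call this a \emph{shear}.

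\emph{Case (b).} Let $A$ be the coefficient of the strand. Then $k(z)=A$ if $i>j$, and $k(z)=-A$ if $i=j$. The entry $(p,p)$ of the equation gives $y(\xi)=0$. Hence $\Sigma$ is the smooth curve obtained by keeping $k=k(z)$ and setting $y=-h^2/k$ in the block. For $y\neq0$, a change of basis inside the block gives a normal basis for $D$, in which the new short strand has coefficient $y$. The left--top arc of $e$ has weight $-s_e$, so the sign condition follows from Lemma \ref{weights}.

\emph{Case (c).} Let $A$ and $B$ be the coefficients of the strands through $p$ and $q$. The entry $(p,q')$ of the equation gives $Bk(\xi)=Ay(\xi)$. By \eqref{nilp}, $\Sigma$ embeds in a nodal plane curve with tangent cone $Bh^2+Ay^2=0$. On the other hand $\Sigma$ contains the two lines
$$k=\frac AB\,y,\qquad h=\pm\sqrt{-A/B}\;y,$$
so it is their union. These lines are real exactly when $AB<0$, that is, when the new loop is positive. For $y\neq0$, the symmetry of $\nu\beta$ says that $Av_p^2+Bv_q^2$ is divisible by $\nu v_p$. A shear removes this term, and leaves a short strand with coefficient $y$.

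\emph{Case (d).} The tangent space has dimension at most one, so it suffices to find one curve in $\Sigma$ parameterized by $y$. Suppose first that $i>j$. Since strands do not cross, there are five possibilities. In each, we add $yv_q$ to $\nu v_p$ and make the further change listed below, where $w=v_p-(y/A)v_a$.
$$\begin{array}{c|l|l|c}
&\text{strands through $p$ and $q$}&\text{further change}&\text{new coefficient}\\ \hline
1&\nu v_p=Av_a,\ \ \nu v_b=Bv_q&\text{none}&-AB/y\\
2&\nu v_q=Av_a,\ \ \nu v_p=Bv_b&\nu v_b=-(yA/B)v_a&-yA/B\\
3&\nu v_a=Av_q,\ \ \nu v_b=Bv_p&\nu v_b=Bw&-yB/A\\
4&\nu v_p=Av_a,\ \ Bv_q^2\text{ in }\beta&\text{none}&BA^2/y^2\\
5&\nu v_a=Av_q,\ \ Bv_p^2\text{ in }\beta&Bv_p^2\text{ becomes }Bw^2&By^2/A^2
\end{array}$$
In all five lines $\nu^2=0$ and $\nu\beta=0$.

For $y\ne0$ we obtain a normal basis for $D$ as follows. Replace $(v_p,v_q)$ by $(\nu v_p/y,\,v_p)$. In line 1, replace $v_b$ by $v_b-(B/y)v_p$. In lines 3 and 5, replace $v_a$ by $-(A/y)w$. In line 4, remove the terms of $\beta$ divisible by $\nu v_p$ with a shear.

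The bottom--right arc of $e$ gets the coefficient $y$, and the last column of the table gives the coefficient of the merged strand. In lines 1--3 its sign is $-s_e\operatorname{sign}(AB)$, and in lines 4--5 it is $\operatorname{sign}B$. These are the required weights.

Finally let $i=j$. Then $q=p'$, $d_0v_p=Av_a$ and $d_0v_{a'}=-Av_q$. We take $dv_p=Av_a-yv_q$. For $y\ne0$, replace $(v_p,v_q)$ by $(dv_p/y,\,v_p)$ and $v_{a'}$ by $v_{a'}-(A/y)v_p$. This gives two symmetric strands, with coefficients $y$ and $-A^2/y$. Their signs are the weights of the bottom--right and left--top arcs of $e$.
\end{proof}

\section{Proof of the Correspondence Theorem}\label{sec:proof}

A \emph{solution} of a program on $D$ is a point of $\M_D\cap(\A\times\A^*)$. More generally, consider the points $(X,Y)\in\M_D$ and scalars $x_0,y_0$ with
$$X\in x_0X_0+L,\qquad Y\in y_0Y_0+L^\perp,\qquad (x_0,X)\ne0,\qquad (y_0,Y)\ne0.$$
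We speak of a \emph{solution at infinity} if $x_0y_0=0$.

\begin{prop}\label{induction}
Fix a nondegenerate real program of dimension $m$ on a shape $D$, and a small $\varepsilon>0$. For hierarchical $\tau$, the stretched program has the following properties.
\begin{enumerate}
\item It has no solution at infinity.
\item At each solution, $\M_D$ is smooth of dimension $|D|$ and transverse to $\A_\tau\times\A^*_\tau$.
\item Let $S$ be a tiling of size $m$ in which no strand has both ends on the left side. After undoing the stretching, exactly $2^{\ell(S)}$ solutions lie within $\varepsilon$ of the vertex of $S$, and they are regular of type $S$. There are no other solutions.
\item These $2^{\ell(S)}$ solutions are real and well signed if all loops of $S$ are positive. Otherwise none of them is real.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $|D|$. If $D=\emptyset$, then $\M_D$ is one point, which is regular and well signed.

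Let $D=D'\cup\{e\}$ as above. We define two programs on $D'$. If $m<|D|$, the \emph{deletion} consists of the projection of $\A$ and the section $y_e=0$ of $\A^*$. If $m>0$, the \emph{contraction} consists of the section $x_e=0$ of $\A$ and the projection of $\A^*$. By nondegeneracy, the two projections are injective and both programs are nondegenerate. Their vertices come from those of the tilings $S\not\ni e$ and $S\ni e$ respectively, with the same signs.

Fix $\tau$ on $D'$ so that the proposition holds for both programs, with a much smaller $\varepsilon$. From now on $\A$ and $\A^*$ are stretched on $D'$ accordingly. Write $t=\tau_e$, and let
$$\bar x=tx,\qquad \bar y=y/t$$
be the unstretched coordinates at $e$. At a solution of the deletion of type $S$, the coordinate $\bar x$ is determined by $\A$. It is close to its value at the vertex of $S$, so it is nonzero and has sign $s_e$. Likewise, at a solution of the contraction, $\bar y$ is nonzero and has sign $s_e$.

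\emph{Limits of solutions.} Take solutions, possibly at infinity, for a sequence $t\to0$. Normalize $(x_0,X',\bar x)$ and $(y_0,Y',\bar y)$ to be unit vectors, where $Y'$ is the part of $Y$ on $D'$, and pass to a convergent subsequence. The matrix $d(X',Y)$ stays bounded and $y\to0$. By \eqref{nilp} and \eqref{block}, we get $h=\bar x\bar y\to0$. So in the limit $(X',Y')\in\M_{D'}$, and $\bar x=0$ or $\bar y=0$.

If $\bar x=0$, nondegeneracy gives $m>0$, and then $(y_0,Y')\neq0$ by injectivity of the projection. So the limit is a solution of the contraction, and it is not at infinity by induction. In the same way, if $\bar y=0$ the limit is a solution of the deletion. This proves (1) for small $t$. It remains to find the solutions which tend to a given solution $z$ of one of the two smaller programs.

\emph{Solutions coming from the deletion.} By Lemma \ref{white} and \eqref{block}, they are given by a point of $\mathcal W$ and a number $\bar x$ such that
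$$u=t/\bar x,\qquad (X',\bar x)\in\A,\qquad (Y',-tk/\bar x^2)\in\A^*.$$
For $t=0$ this is the deletion problem, which is transverse at $z$. By the implicit function theorem there is exactly one nearby solution for small $t>0$, and it is transverse. It is real if and only if $z$ is real. A white cell creates no loop, and Lemma \ref{white} gives the type and the signs.

\emph{Solutions coming from the contraction.} Here $y=t\bar y\ne0$, so these solutions lie on the branches of Lemma \ref{black}. They are given by
$$(X',h/\bar y)\in\A,\qquad (Y',\bar y)\in\A^*,\qquad y/\bar y=t.$$
The second condition determines $\bar y$ as an affine function of $Y'$. On $\M_{D'}$ we have $h=0$, and the first two conditions are those of the contraction problem, which is transverse at $z$. On each branch they therefore cut out a smooth curve transverse to $\M_{D'}$. We solve $y/\bar y=t$ on this curve.

In case (a) there is no solution. In case (d) there is one, and in case (c) there is one on each branch. In case (b) the equation reads $h^2=-tk\bar y$, and it has two solutions. All these roots are simple, which gives (2). Their number is two exactly when a loop is created, which gives (3).

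If $z$ is not real, neither are the nearby solutions. If $z$ is real, it is well signed by induction. The solution in case (d) is then real. In cases (b) and (c), Lemma \ref{black} shows that both solutions are real if the new loop is positive, and that neither is real otherwise. The same lemma shows that the real solutions are well signed. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{corres}]
Let $D$ be the full shape. The first $n$ steps of its path form the bottom side, with labels $\cc_1,\dots,\cc_n$. The block $\iota Y\pi$ vanishes on the span of these vectors if and only if $YX=0$, and in that case $(X,Y)\in\M_D$. So every critical point is a solution.

A normal basis shows that a regular point of type $S$ satisfies $XY=0$ if and only if no strand of $S$ has both ends on the bottom side. In that case the rank of $X$, which is the rank of $\pi$ on $\langle\cc_1,\dots,\cc_n\rangle$, is the number of strands joining the bottom side to the left side. The first part of the theorem now follows from Proposition \ref{induction}.

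By (1) and compactness, a small perturbation of the program creates no solution away from the existing ones. By (2) and Lemma \ref{rigid}, each existing solution persists uniquely and keeps its type. Under a real perturbation it also stays real or non-real.
\end{proof}

\section{Enumeration of real critical points}\label{sec:real}

\subsection{Lower bounds}
\begin{lemma}\label{fewloops}
An admissible tiling $S$ of size $m$ and rank $r$ satisfies $\ell(S)\le m-\binom{n-r+1}{2}$.
\end{lemma}
\begin{proof}
Suppose that there is a loop below the diagonal. Its first cell is black, and the left--top arc of this cell belongs to another curve. Making this cell white merges the loop into that curve, and likewise for the mirror images.

Suppose that there is a symmetric loop, and make white a cell in which it crosses the diagonal. This either merges the loop into another curve, or splits it into a mirror pair of loops.

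Each of these moves preserves the pairing of the ends of strands, lowers the size by one, and lowers $\ell$ by at most one. So after at least $\ell(S)$ moves we reach an admissible tiling of rank $r$ without loops. By \eqref{formula} and \eqref{pataki}, its size is at least $\binom{n-r+1}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a nondegenerate real program of dimension $m$. Multiply $x_e$ and $y_e$ by a common sign $\sigma_e$, chosen uniformly and independently for each cell $e$. The result is again a nondegenerate program. For a fixed tiling $S$, its signs $s_e$ are now uniform and independent.

Positivity of all loops of $S$ amounts to $\ell(S)$ homogeneous linear equations over $\mathbb F_2$, so it has probability at least $2^{-\ell(S)}$. By Theorem \ref{corres}, each admissible tiling contributes on average at least one real critical point. Hence $R(m,n,r)\ge M(m,n,r)$. The second inequality follows from \eqref{formula}, Lemma \ref{fewloops}, and the symmetry $(m,r)\mapsto(N-m,n-r)$.

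We turn to the asymptotic bounds, using the balanced colorings of Appendix \ref{app}. A balanced coloring gives two symmetric tilings, by reflecting its lower or its upper triangle. Both are admissible. Indeed, a strand with both ends on one side is not symmetric, so it avoids the diagonal, and it or its mirror image would be a strand of the original coloring. The two tilings determine the coloring. So by Lemma \ref{bkw},
$$\Big(\sum_{m,r}M(m,n,r)\Big)^2\ge Z_n(\sqrt3).$$

For the upper bound, let $\ell_0(S)$ be the number of loops below the diagonal, so that $\ell(S)\le\ell_0(S)+n$. Sort the admissible tilings according to their diagonal cells, and to the noncrossing pairing which their lower half induces on its at most $4n$ boundary points. There are at most $2^{5n}$ classes. If $S_1$ and $S_2$ are in the same class, the lower half of $S_1$ and the upper half of $S_2$ form a balanced coloring with at least $\ell_0(S_1)+\ell_0(S_2)$ loops. By Lemma \ref{bkw}, the sum of $2^{\ell_0(S)}$ over one class is at most $Z_n(2)^{1/2}$. Hence
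$$\sum_{m,r}\delta(m,n,r)\le2^{6n}Z_n(2)^{1/2}.$$

There are $O(n^3)$ pairs $(m,r)$, so Theorem \ref{sixvertex} gives both estimates. Finally, $\log(3/2)/\log(\pi/2)>0.897$.
\end{proof}

\subsection{A limit of the method}
\begin{exa}\label{ex:obstruction}
Consider the three tilings of Example \ref{ex:cubic}. Let $l_1,l_2,l_3$ be the restrictions of the diagonal entries to the plane $L$, and let $b$ be the restriction of $X\mapsto\operatorname{tr}(Y_0X)$. At the vertex of $\{(i,i),(j,j)\}$ we have $b=y_{ii}l_i+y_{jj}l_j$. Therefore
$$y_{ii}\,y_{jj}=-\frac{\det(b,l_i)\det(b,l_j)}{\det(l_i,l_j)^2}.$$
The product of these three numbers is negative, so at least one of the three loops is not positive. Thus at most four of the six critical points of a stretched program are real for hierarchical $\tau$. A proof of the equality $R=\delta$ would have to use other programs.
\end{exa}

\appendix
\section{The six-vertex model}\label{app}

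Put an arrow across each unit edge of the $n\times n$ grid, so that every unit square has two incoming and two outgoing arrows. Require the arrows to point inwards on the left and right sides of the big square, and outwards on its top and bottom sides. A unit square has weight $c$ if its two incoming arrows cross opposite sides, and weight $1$ otherwise. Let $Z_n(c)$ be the sum, over all such configurations, of the product of the weights. This is the partition function of the six-vertex model with weights $(1,1,c)$ and domain wall boundary conditions.

\begin{thm}[{\cite{Kup,BF} for $c=\sqrt3$, \cite{BB} for $c=2$}]\label{sixvertex}
We have
$$Z_n(\sqrt3)=(3/2)^{n^2+o(n^2)}\qquad\text{and}\qquad Z_n(2)=(\pi/2)^{n^2+o(n^2)}.$$
\end{thm}

Color all $n^2$ unit squares black or white, with no symmetry condition, and draw arcs as in Section \ref{sec:tilings}. We call the coloring \emph{balanced} if each strand joins a vertical side of the big square to a horizontal side. The next lemma is the correspondence of Baxter, Kelland and Wu \cite{BKW}.

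\begin{lemma}\label{bkw}
The sum of $2^{\#\text{loops}}$ over balanced colorings equals $Z_n(2)$. The number of balanced colorings is at least $Z_n(\sqrt3)$.
\end{lemma}
\begin{proof}
Orient each strand from its vertical side to its horizontal side, and orient the loops in all possible ways. Give an arc the weight $e^{i\theta}$ if it turns left, and $e^{-i\theta}$ if it turns right. Summing first over the colors, with the arrows fixed, gives $Z_n(2\cos2\theta)$. Summing first over the orientations gives a factor $2\cos4\theta$ for each loop, and a factor of modulus one for each strand. Take $\theta=0$ and $\theta=\pi/12$.
\end{proof}

\end{document}
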